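\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rmax}{\widetilde{\max}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Limit currents and defects]{Limit currents and pluripolarity of the defects of holomorphic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burns and Sibony showed that the normalized image currents of a holomorphic map have $dd^c$-closed limits when a mass ratio tends to zero, by means of an estimate on bounded test forms. We extend one side of this estimate, with the best constant, to the unbounded potentials of mixed Monge--Amp\`ere products. Under their hypothesis the deficient values then form a pluripolar set, in every codimension. We also give a sharp condition on the mass ratio for the existence of a $d$-closed limit. Examples show that pluripolarity is optimal, that the other side of the estimate fails, and that their hypothesis alone need not give a $d$-closed limit, even on $\CC^2$.
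\end{abstract}

\maketitle

\section{Introduction}

Let $\phi:X\to Y$ be a non-degenerate holomorphic map from a connected non-compact complex manifold of dimension $k$ to a connected compact K\"ahler manifold $(Y,\omega)$ of dimension $m$. We ask how many subvarieties in a given family can have smaller preimages than the average, and which closed currents can be built from $\phi$.

Fix a smooth plurisubharmonic (p.s.h.) exhaustion $\tau=\log\sigma:X\to[0,\log R)$, where $R\le\infty$. On $\CC^k$ the standard choice is $\sigma=\|z\|$ outside a compact set. We write $dd^c=\frac i\pi\partial\bar\partial$, $B_r=\{\sigma<r\}$ and $u_r=\log^+(r/\sigma)$. For $1\le j\le k$, a positive current $S_r=S_{j,r}$ of bidimension $(j,j)$ on $Y$ is given by
\[
\langle S_r,\psi\rangle=\int_X u_r\,(dd^c\tau)^{k-j}\wedge\phi^*\psi .
\]

\begin{definition}
The characteristic functions and the $dd^c$-mass ratio are
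\[
t_j(r)=\int_{B_r}(dd^c\tau)^{k-j}\wedge\phi^*\omega^j,\qquad
T_j(r)=\int_0^r t_j(s)\frac{ds}s,\qquad
J_j(r)=\frac{t_{j-1}(r)}{T_j(r)} .
\]
\end{definition}

The mass of $S_r$ is $c_r=T_j(r)$. Whenever $J_j$ appears we take $r\ge r_0$, where $t_{j-1}(r_0)$ and $T_j(r_0)$ are positive. (If there is no such $r_0$, all $S_r$ are closed.)

The main theorem of Burns and Sibony \cite[Theorem 3.2]{BS} says that
\begin{equation}\label{eq:BS}
\frac1{c_r}|\langle dd^cS_r,\psi\rangle|\le C\|\psi\|_\infty\,J_j(r).
\end{equation}
Thus the cluster points of $S_{r_\ell}/c_{r_\ell}$ are $dd^c$-closed if $J_j(r_\ell)\to0$. Hypotheses of this kind go back to Chern \cite{Ch}, Stoll \cite{St} and Wu \cite{Wu}, whose exceptional sets have measure zero. See also \cite{Gr,SW} for maps of $\CC^k$. From \eqref{eq:BS}, Burns and Sibony obtain an exceptional set which carries no measure with a bounded potential. For points of $\PP^k$ this bounds its Hausdorff dimension by $2k-2$. It gives no information on sets of smaller dimension, since these never carry such a measure.

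Pluripolarity is a much stronger property when $k\geq 2$, as non-pluripolar sets can have arbitrarily small dimension. It is known for deficient hyperplanes, by Sadullaev \cite{Sa}. In all codimensions it is known for sequences of maps between \emph{compact} manifolds, by Russakovskii--Shiffman \cite{RS} and Dinh--Sibony \cite{DS}. To prove it here, one has to test $S_r$ on products of currents $\omega_v=\omega+dd^cv\ge0$ with $v$ bounded. We have
\begin{equation}\label{eq:psi}
\omega_{v_1}\wedge\dots\wedge\omega_{v_j}-\omega^j=dd^c\psi,\qquad
\psi=\sum_{i=1}^j v_i\,\omega_{v_1}\wedge\dots\wedge\omega_{v_{i-1}}\wedge\omega^{j-i},
\end{equation}
but for $j\ge2$ the coefficients of $\psi$ are only measures. Repeated integration by parts would bring in $t_{j-1},\dots,t_0$ at larger radii, which the hypothesis does not control. Our main result is that the lower bound in \eqref{eq:BS} holds nevertheless.

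\medskip
\noindent{\bf Main Theorem \ref{thm:main}.} \emph{If $v_1,\dots,v_j$ are $\omega$-p.s.h. functions of oscillation at most $M$, and $\psi$ is given by \eqref{eq:psi}, then}
\[
\frac1{c_r}\langle dd^cS_r,\psi\rangle\ \ge\ -jM\,J_j(r).
\]
\emph{The constant $j$ is best possible.}
\medskip

This is the side of the estimate which governs defects. We state the consequence for points, with $N(a,r)$ the counting function and $\capa$ the Alexander--Taylor capacity. Linear subspaces of every codimension are treated in section \ref{sec:vd}.

\medskip
\noindent{\bf Theorem \ref{thm:cap} and Corollary \ref{cor:pp}.} \emph{Let $m=k$ and $\int_Y\omega^k=1$. Then}
\[
\capa\{a: N(a,r)\le(1-\eps)T_k(r)\}\le\exp\Big(-\frac{\eps}{k\,J_k(r)}\Big).
\]
\emph{If $J_k(r_\ell)\to0$, then $\limsup_\ell N(a,r_\ell)/T_k(r_\ell)\ge1$ outside a pluripolar $F_\sigma$ set. In particular $Y\setminus\phi(X)$ is pluripolar.}
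\medskip

Conversely, every pluripolar $F_\sigma$ subset of $\PP^k$ is exceptional for some map of a Stein manifold. There is no corresponding upper bound: $N(a,r_\ell)/T_k(r_\ell)$ may tend to infinity on a non-pluripolar set. Both facts are in Theorem \ref{thm:stein}.

We also ask when ``$dd^c$-closed'' can be improved to ``$d$-closed''. In \cite[\S2]{BS} a closed cluster point is found when $R=\infty$ and $J_j(r)\to0$ along all radii, and de Th\'elin \cite{dT} has related criteria for $j=k$. Much less is enough.

\medskip
\noindent{\bf Theorem \ref{thm:closed}.} \emph{Some cluster point of $S_r/c_r$, $r\to R$, is $d$-closed provided that for every $\eps>0$}
\begin{equation}\label{eq:exp}
\sup_{r_0<r<R}\ \frac1{\log r}\int_{r_0}^r e^{\eps/J_j(s)}\,\frac{ds}s=\infty .
\end{equation}

\smallskip
Here ``every'' cannot be replaced by ``some''. Theorem \ref{thm:C2} gives a map of $\CC^2$ which satisfies \eqref{eq:exp} for some $\eps$, so that $\liminf J_2=0$, and which has no closed cluster point.

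The paper is arranged as follows. Section \ref{sec:main} proves the Main Theorem, using a cut-off function obtained from a complex Hessian equation. Section \ref{sec:vd} applies it to defects. Section \ref{sec:closed}, which is independent of these two, concerns closed limits. The examples are in section \ref{sec:ex}.

\begin{remark}\label{rem:K}
Non-degeneracy is used only through the following property of $X$:
\begin{itemize}
\item[(K)] there is a smooth closed $(1,1)$-form $\kappa\ge0$ on $X$ which is positive definite outside a proper analytic subset $Z$.
\end{itemize}
For non-degenerate $\phi$ take $\kappa=\phi^*\omega$. From now on we assume only (K), with no condition on $m$ or on the rank of $\phi$.
\end{remark}

\section{Limit currents and unbounded test forms}\label{sec:main}

For bounded $\omega$-p.s.h. functions $v_i$, the number $\langle S_r,\omega_{v_1}\wedge\dots\wedge\omega_{v_j}\rangle$ is defined using the Bedford--Taylor product \cite{BT} of the currents $\phi^*\omega+dd^c(v_i\circ\phi)$ on $X$. By \eqref{eq:psi} this also defines $\langle dd^cS_r,\psi\rangle$.

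\begin{theorem}\label{thm:main}
Let $v_1,\dots,v_j$ be $\omega$-p.s.h. on $Y$, with $\sup v_i-\inf v_i\le M$. Then for all $r<R$,
\begin{equation}\label{eq:main}
\langle S_r,\omega_{v_1}\wedge\dots\wedge\omega_{v_j}\rangle\ \ge\ T_j(r)-jM\,t_{j-1}(r).
\end{equation}
For no pair $j\le k$ can the factor $j$ be decreased.
\end{theorem}

The right side resembles the expression $\alpha^k-k\alpha^{k-1}\beta$ in the Morse inequalities of Demailly and Siu. Our use of an approximate envelope, whose mass lies on its contact set, is in the spirit of Witt Nystr\"om's work on those inequalities \cite{WN}.

Fix $r$ and $\eps>0$, and put
\[
B=B_r,\quad u=\log r-\tau,\quad\beta=dd^c\tau,\quad\alpha=\phi^*\omega+\eps\kappa,\quad\gamma=\beta+\eps\kappa .
\]
At a point outside $Z$, let $\Gamma$ be the set of real $(1,1)$-forms $\theta$ such that $\theta^i\wedge\gamma^{k-i}>0$ for $1\le i\le j$. By G\aa rding \cite{Ga} (see \cite[\S2]{Bl}), $\Gamma$ is an open convex cone containing the positive definite forms, $\theta^{j-1}\wedge\gamma^{k-j}$ is positive definite for $\theta\in\Gamma$, and
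\begin{equation}\label{eq:garding}
\theta_1\wedge\dots\wedge\theta_j\wedge\gamma^{k-j}\ge0\qquad\text{for }\theta_1,\dots,\theta_j\in\overline\Gamma .
\end{equation}
Call a smooth function $f$ \emph{admissible} if $\alpha_f=\alpha+dd^cf$ lies in $\Gamma$ outside $Z$. Set
\[
H(f_1,\dots,f_j)=\alpha_{f_1}\wedge\dots\wedge\alpha_{f_j}\wedge\gamma^{k-j},\qquad H(f)=H(f,\dots,f).
\]
Constants are admissible. We denote by $\rmax(x,y)\ge\max(x,y)$ the usual regularized maximum, equal to $\max(x,y)$ when $|x-y|$ exceeds a parameter at our disposal. If $f,g$ are admissible then so is $\rmax(f,g)$, because its form is a convex combination of $\alpha_f$ and $\alpha_g$ plus a semipositive form.

\begin{lemma}\label{lem:parts}
1. Let $U\Subset X$ be open, and let $\rho$ be smooth near $\overline U$ with $dd^c\rho\le0$. Let $f_i\le g_i$ be admissible near $\overline U$ and equal outside a compact subset of $U$. Then
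\[
\int_U\rho\,H(g_1,\dots,g_j)\le\int_U\rho\,H(f_1,\dots,f_j).
\]
2. If $w$ is admissible, compactly supported in $B$, and $0\le w\le M$, then
\[
\int_Bu\,H(w)\ge\int_Bu\,H(0)-jM\int_B\beta\wedge\alpha^{j-1}\wedge\gamma^{k-j}.
\]
\end{lemma}

\begin{proof}
1. Replace the $f_i$ by the $g_i$ one at a time. By Stokes' theorem each step changes the integral by $\int(g_i-f_i)\,dd^c\rho\wedge\Theta\wedge\gamma^{k-j}$, where $\Theta$ is a product of $j-1$ forms in $\Gamma$. This is $\le0$ by \eqref{eq:garding}.

2. Let $F(t)=\int_Bu\,H(tw)$ for $0\le t\le1$. Since $dd^cu=-\beta$,
\[
F'(t)=-j\int_Bw\,\beta\wedge\alpha_{tw}^{j-1}\wedge\gamma^{k-j}.
\]
For $j=1$ this is constant. For $j\ge2$, another integration by parts and \eqref{eq:garding} give
\[
F''(t)=j(j-1)\int_Bdw\wedge d^cw\wedge\beta\wedge\alpha_{tw}^{j-2}\wedge\gamma^{k-j}\ge0 .
\]
Hence $F(1)\ge F(0)+F'(0)$, which implies the claim.
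\end{proof}

We need the following case of a theorem of Collins and Picard \cite[Theorem 1.1]{CP}. \emph{Let $D\Subset X\setminus Z$ be open with smooth boundary, and let $f\in C^\infty(\overline D)$ satisfy $0<f\le1$. Then there is a unique admissible $w\in C^\infty(\overline D)$ with}
\begin{equation}\label{eq:CP}
H(w)=fH(0),\qquad w|_{\partial D}=0.
\end{equation}
The subsolution required by their theorem is the function $0$. Note that
\begin{equation}\label{eq:lin}
H(w)-H(0)=dd^cw\wedge\Big(j\int_0^1\alpha_{tw}^{j-1}\,dt\Big)\wedge\gamma^{k-j}.
\end{equation}
The right side is a linear elliptic operator, with no term of order zero, applied to $w$. So the maximum principle is available.

\begin{lemma}\label{lem:cut}
Let $0<M'<M$ and $\eta>0$. There is an admissible function $w$, compactly supported in $B$, such that $0\le w\le M$ and
\[
\int_{B\cap\{w\le M'\}}u\,H(w)<\eta .
\]
\end{lemma}

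\begin{proof}
Let $\mathcal W$ be the set of admissible functions $0\le w\le M$ on $X$ with compact support in $B$.

\emph{Step 1. There is a compact $K\subset B\setminus Z$ with $\int_{B\setminus K}uH(w)<\eta/2$ for all $w\in\mathcal W$.} By Stokes, $\int_BH(w)=\int_BH(0)$. As $u$ vanishes on $\partial B$, a thin neighborhood of $\partial B$ contributes uniformly little.

Near a point of $Z\cap\overline B$, take a coordinate ball $U=\{\|z\|<1\}$ and a holomorphic function $h\not\equiv0$ near $\overline U$ which vanishes on $Z$ and satisfies $|h|<1/2$. The function $q=4(M+1)(\|z\|^2-\frac12)$ is admissible. Also $\rmax(q,w)$ equals $q$ near $\partial U$ and equals $w$ on $\{\|z\|<\frac12\}$. Apply part 1 of Lemma \ref{lem:parts} with $\rho=-\log(|h|^2+\delta)$ and let $\delta\to0$:
\[
\int_{\{\|z\|<1/2\}}\log\frac1{|h|}\,H(w)\le\int_U\log\frac1{|h|}\,H(q)<\infty .
\]
The bound is independent of $w$. Finitely many such half-balls cover $Z\cap\overline B$, so a thin neighborhood of $Z$ also contributes uniformly little.

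\emph{Step 2. An approximate envelope.} Choose a smoothly bounded open set $D$ with $K\subset D\Subset B\setminus Z$. For $n\geq2$ let $(\xi_i)_{i\in I}$ be a finite smooth partition of unity on $\overline D$ whose supports have diameter $<1/n$. For $c\in[1/n,1]^I$ let $w^c$ solve \eqref{eq:CP} with $f=\sum c_i\xi_i$. The linearized Dirichlet problem is invertible. By the implicit function theorem and uniqueness, $c\mapsto w^c$ is therefore continuous in the uniform norm. Let $\Pi$ be the nearest-point projection of the real line onto $[1/n,1]$. By Brouwer's theorem the map
\[
c\longmapsto\Big(\Pi\big(c_i+\max_{\supp\xi_i}w^c-M\big)\Big)_{i\in I}
\]
has a fixed point $c$. Write $w_n$ and $f_n$ for the corresponding functions. Then
\begin{equation}\label{eq:fix}
c_i=1\ \text{ if }\max_{\supp\xi_i}w_n>M,\qquad c_i=\frac1n\ \text{ if }\max_{\supp\xi_i}w_n<M .
\end{equation}
On the open set $\{w_n>M\}\Subset D$ we have $f_n=1$. By \eqref{eq:lin} and the maximum principle this set is empty. Since $f_n\le1$, the minimum principle gives $w_n\ge0$, and on each component of $D$ either $w_n>0$ or $w_n\equiv0$. For large $n$ the latter would force both $f_n=1$ and, by \eqref{eq:fix}, $f_n=1/n$ on that component. So $0<w_n\le M$ in $D$.

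The $w_n$ are uniformly bounded. Their $\gamma$-Laplacians are uniformly bounded below, because $\alpha_{w_n}\wedge\gamma^{k-1}>0$. By compactness of subharmonic functions and Hartogs' lemma, a subsequence converges almost everywhere to an upper semicontinuous function $w_\infty$, and $\limsup w_n(x_n)\le w_\infty(x)$ whenever $x_n\to x\in D$.

Fix $M''\in(M',M)$ and a point $x$ of convergence. If $w_\infty(x)<M$, then \eqref{eq:fix} gives $f_n(x)=1/n$ for large $n$. Otherwise $w_n(x)>M''$ for large $n$. By dominated convergence,
\[
\int_{\{w_n\le M''\}}u\,H(w_n)=\int_{\{w_n\le M''\}}u\,f_nH(0)\longrightarrow0 .
\]
Fix a large $n$ for which this integral is less than $\eta/2$.

\emph{Step 3.} Take $\delta>0$ with $2\delta<\min_Kw_n$ and $\delta<M''-M'$. Let $w=\rmax(w_n-\delta,0)$, with parameter $\delta/2$, and extend it by zero outside $D$. Then $w\in\mathcal W$, and $w=w_n-\delta$ near $K$. Steps 1 and 2 bound the parts of the required integral outside and inside $K$.
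\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that the $v_i$ are smooth. It is enough to prove \eqref{eq:main} for $M$ strictly larger than their oscillations. After adding constants, the admissible functions $f_i=v_i\circ\phi$ then satisfy $0<f_i<M'$ on $\overline B$, for some $M'<M$.

Let $w$ be given by Lemma \ref{lem:cut}, and put $g_i=\rmax(f_i,w)$ with a small parameter. Then $g_i=f_i$ where $w=0$, and $g_i=w$ where $w>M'$. Using both parts of Lemma \ref{lem:parts},
\begin{align*}
\int_Bu\,H(f_1,\dots,f_j)&\ge\int_Bu\,H(g_1,\dots,g_j)\ge\int_{\{w>M'\}}u\,H(w)\\
&\ge\int_Bu\,H(0)-jM\int_B\beta\wedge\alpha^{j-1}\wedge\gamma^{k-j}-\eta .
\end{align*}
The two ends of this chain do not involve $w$. Letting $\eta\to0$ and then $\eps\to0$ gives \eqref{eq:main}.

A bounded $\omega$-p.s.h. function is a decreasing limit of smooth ones \cite{BK}, and the oscillations converge. Products are weakly continuous along such sequences \cite{BT}, and $u_r$ is continuous with compact support. So \eqref{eq:main} holds in general.

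For the last assertion let $\phi$ be the inclusion $\CC^k\subset\PP^k$ and $\tau=\frac12\log(1+\|z\|^2)$, so that $\beta=\omega$ and $t_{j-1}<1$. Let $0\le\chi\le1$ be smooth with compact support in $B_r$, and take all $v_i=M\chi$ with $M$ small. The left side of \eqref{eq:main} is $T_j(r)-jM\int\chi\,\omega^k+O(M^2)$. For large $r$ we can make $\int\chi\,\omega^k$ as close to $1$ as we wish.
\end{proof}

\section{Applications to defects}\label{sec:vd}

Let $(A,\omega_A)$ be a connected compact K\"ahler manifold of dimension $n$. For a compact set $E\subset A$ put
\[
V_E=\sup\{v:\ v\text{ is $\omega_A$-p.s.h.},\ v\le0\text{ on }E\},\qquad\capa(E)=\exp(-\sup_AV_E).
\]
We recall two facts from \cite{GZ}. First, $\capa(E)=0$ if and only if $E$ is pluripolar. Second, if $E$ is not pluripolar, the upper regularization $V_E^*\ge0$ is a bounded $\omega_A$-p.s.h. function whose Monge--Amp\`ere measure is carried by $E$.

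We consider two families $(D_a)_{a\in A}$ of submanifolds of codimension $j$ in $Y$.
\begin{itemize}
\item[(P)] $j=m\le k$, $(A,\omega_A)=(Y,\omega)$ and $D_a=\{a\}$.
\item[(G)] $Y=\PP^m$ with the Fubini--Study form, $j\le\min(k,m)$, and $A$ is the Grassmannian of linear subspaces of codimension $j$, with the form induced by the Pl\"ucker embedding.
\end{itemize}
Let $N(D_a,r)$ be the integral of $u_r(dd^c\tau)^{k-j}$ over the part of $\phi^{-1}(D_a)$ where $\phi$ is transverse to $D_a$. The usual counting function is at least as large, so our lower bounds apply to it also. The mean $\overline N(r)$ of $N(D_a,r)$ over $A$ is $T_m(r)/\int_Y\omega^m$ in case (P), and $T_j(r)$ in case (G). Put
\[
\delta(D_a,r)=1-\frac{N(D_a,r)}{\overline N(r)},\qquad E(r,\eps)=\{a\in A:\delta(D_a,r)\ge\eps\}.
\]

\begin{theorem}\label{thm:cap}
In both cases, for every $\eps>0$ the set $E(r,\eps)$ is compact, and
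\[
\capa E(r,\eps)\le\exp\Big(-\frac\eps{n\,J_j(r)}\Big),\qquad n=\dim A .
\]
\end{theorem}

\begin{proof}
\emph{Case} (P). Let $\Omega\subset X$ be the set where $\phi$ is a submersion. As $T_m(r)>0$, its complement is a proper analytic set. For $0\le\chi\le1$ continuous with compact support in $\Omega$, the function
\[
N_\chi(a)=\int_{\phi^{-1}(a)}\chi\,u_r(dd^c\tau)^{k-m}
\]
is continuous on $Y$. It increases to $N(a,r)$ as $\chi$ increases to $1$ on $\Omega$. So $N(\cdot,r)$ is lower semicontinuous, and $E=E(r,\eps)$ is compact.

For smooth $v$, Fubini's theorem gives
\[
\int_X\chi\,u_r(dd^c\tau)^{k-m}\wedge(\phi^*\omega_v)^m=\int_YN_\chi\,\omega_v^m .
\]
By decreasing approximation this holds for all bounded $\omega$-p.s.h. $v$. Products with bounded potentials do not charge $X\setminus\Omega$ \cite{BT}, hence
\begin{equation}\label{eq:fubini}
\langle S_r,\omega_v^m\rangle=\int_YN(a,r)\,\omega_v^m(a).
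\end{equation}
We may assume that $E$ is not pluripolar. Take $v=V_E^*$, whose oscillation is at most $M=-\log\capa(E)$. The measure $\omega_v^m$ is carried by $E$ and has mass $\int_Y\omega^m$. So \eqref{eq:main} and \eqref{eq:fubini} give
\[
T_m(r)-mM\,t_{m-1}(r)\le(1-\eps)T_m(r),
\]
which is the assertion.

\emph{Case} (G). Let $F=\{(y,a):y\in D_a\}$, with its projections $p$ to $\PP^m$ and $q$ to $A$. Let $\widetilde X=\{(x,a):\phi(x)\in D_a\}$. This is a bundle over $X$ with compact connected fibers of dimension $n-j$. It is exhausted by $\tau$, and it satisfies (K) with the form $\kappa+\omega_A$. The map $\widetilde\phi(x,a)=a$ has fibers $\phi^{-1}(D_a)$, and it is a submersion at $(x,a)$ exactly when $\phi$ is transverse to $D_a$ at $x$. Thus its counting function at $a$ is $N(D_a,r)$.

Let $d=\int_A\omega_A^n$. We claim that
\[
p_*q^*\omega_A^n=d\,\omega^j,\qquad p_*q^*\omega_A^{n-1}=d\,\omega^{j-1}.
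\]
Both left sides are unitarily invariant, so only their masses need checking. The first has mass $d$ because each $D_a$ has degree one. The second has mass $d$ because the $D_a$ meeting a fixed $\PP^{j-1}$ form a Pl\"ucker hyperplane section. Therefore the mass ratio of degree $n$ of $\widetilde\phi$ equals $J_j(r)$, and case (P) applies to $\widetilde\phi$.
\end{proof}

\begin{corollary}\label{cor:pp}
If $J_j(r_\ell)\to0$, then $\{a:\liminf_\ell\delta(D_a,r_\ell)>0\}$ is a pluripolar $F_\sigma$ subset of $A$. If $\sum_\ell J_j(r_\ell)<\infty$, then $\{a:\limsup_\ell\delta(D_a,r_\ell)>0\}$ is pluripolar too.
\end{corollary}

\begin{proof}
The first set is the union, over integers $p,L\ge1$, of the compact sets $\bigcap_{\ell\ge L}E(r_\ell,1/p)$. Each of these has capacity zero.

For the second, choose $\eps_\ell\to0$ such that the numbers $M_\ell=\eps_\ell/(2nJ_j(r_\ell))$ satisfy $\sum1/M_\ell<\infty$. By Theorem \ref{thm:cap} there are $\omega_A$-p.s.h. functions $g_\ell$ with $\max g_\ell=0$ and $g_\ell\le-M_\ell$ on $E(r_\ell,\eps_\ell)$. They are bounded in $L^1$, so $g=\sum g_\ell/M_\ell$ is quasi-p.s.h. It equals $-\infty$ at every point which lies in infinitely many of the $E(r_\ell,\eps_\ell)$.
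\end{proof}

\begin{remark}
The exponent in case (P) is exact. Take $Y=(\PP^1)^m$ with the product form, $X=\CC\times(\PP^1)^{m-1}$, $\phi$ the inclusion, and $\tau=\frac12\log(1+|z_1|^2)$. Then $1/J_m(r)=m\log r+O(1)$, so the theorem gives $\capa E(r,1)=O(1/r)$. On the other hand $E(r,1)=Y\setminus B_r$, and the maximum principle in $z_1$ shows that its capacity is at least $1/r$.
\end{remark}

\section{Limit currents which are $d$-closed}\label{sec:closed}

Write $\|dS_r\|$ for the supremum of $|\langle dS_r,\psi\rangle|$ over smooth forms with $\|\psi\|_\infty\le1$. As in \cite{dT,BS}, the starting point is Ahlfors' length--area argument. We average it over intervals on which $t_{j-1}$ at most doubles.

\begin{theorem}\label{thm:closed}
If \eqref{eq:exp} holds for every $\eps>0$, then $\liminf_{r\to R}\|dS_r\|/c_r=0$. In particular $S_r/c_r$ has a closed positive cluster point of mass $1$.
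\end{theorem}

\begin{proof}
Suppose that $\|dS_r\|\ge\delta c_r$ for all $r$ close to $R$, with $\delta>0$. Increasing $r_0$ does not affect \eqref{eq:exp}, so we may assume this for $r\ge r_0$. Put $t(x)=t_{j-1}(e^x)$, $T(x)=T_j(e^x)$, and
\[
\mu_0=d\tau\wedge d^c\tau\wedge(dd^c\tau)^{k-j}\wedge\phi^*\omega^{j-1},\qquad\mu_1=(dd^c\tau)^{k-j}\wedge\phi^*\omega^j .
\]
Stokes' theorem gives $\tau_*\mu_0=t(x)\,dx$. Since $du_r=-d\tau$ on $B_r$, the pointwise Schwarz inequality gives
\[
\delta\,T(y)\le\|dS_{e^y}\|\le C\int_{\{\tau<y\}}\sqrt{\mu_0\mu_1},\qquad y\ge\log r_0 .
\]
Average this over $y\in[s,s+h]$. With $Q(x)=h^{-1}\int_s^{s+h}(y-x)^+dy$ we obtain
\[
\delta\int Q(\tau)\mu_1\le C\int|Q'(\tau)|\sqrt{\mu_0\mu_1}
\le C\Big(\int_0^{s+h}\frac{Q'^2}Q\,t\,dx\Big)^{1/2}\Big(\int Q(\tau)\mu_1\Big)^{1/2}.
\]
Now $\int Q(\tau)\mu_1\ge T(s)$. Also $Q'^2/Q$ equals $1/(s-x+h/2)$ for $x<s$, and equals $2/h$ on $(s,s+h)$. Setting $\eps=\delta^2/(4C^2)$, we get
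\begin{equation}\label{eq:hardy}
4\eps\,T(s)\le\int_0^s\frac{t(x)\,dx}{s-x+h/2}+\frac2h\int_s^{s+h}t(x)\,dx .
\end{equation}

Fix $r\in(r_0,R)$. For $n\in\ZZ$ let $d_n$ be the length of the interval
\[
I_n=\{x\in[0,\log r]:2^n\le t(x)<2^{n+1}\},
\]
and let $\lambda_n=\sum_{i\le n}2^{i-n}d_i$. Then $d_n\le\lambda_n$ and $\sum\lambda_n\le2\log r$.

Let $s\ge\log r_0$ be an interior point of $I_n$, and let $s+h$ be the right endpoint of $I_n$. Then $t\le2^{n+1}\le2t(s)$ on $[0,s+h)$, and $\int_0^st\le2^{n+1}\lambda_n$. Under these two constraints, the first integral in \eqref{eq:hardy} is at most $2^{n+1}\int_0^{\lambda_n}dy/(y+h/2)$. As $h\le\lambda_n$, it follows that
\[
\eps\,\frac{T(s)}{t(s)}\le1+\frac12\log\frac{3\lambda_n}h .
\]
Exponentiate, integrate over $I_n$, and sum over $n$:
\[
\int_{\log r_0}^{\log r}e^{\eps T(s)/t(s)}ds\le\sum_n2e\sqrt{3\lambda_nd_n}\le20\log r .
\]
This contradicts \eqref{eq:exp}.
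\end{proof}

\begin{remark}
When $R<\infty$, the hypothesis holds if $J_j(r)\log\frac1{R-r}\to0$. When $R=\infty$, it holds if $J_j\to0$ along a set of positive upper logarithmic density.

The latter condition follows from either of the hypotheses used on $\CC^k$ in \cite{dT}, where the currents are unweighted. The first is finite order together with $t_{k-1}/t_k\to0$, and finite order makes the logarithmic means of $t_k/T_k$ bounded. The second implies $t_{k-1}=O(t_k^{1-\eta})$ for some $\eta\in(0,1)$, and $t_k\le T_k^{1+\eta}$ outside a set of finite logarithmic measure.
\end{remark}

\section{Examples: sharpness}\label{sec:ex}

We begin with the exceptional sets.

\begin{theorem}\label{thm:stein}
Each of the following occurs for some connected Stein manifold $X$ with p.s.h. exhaustion $\tau$, some local biholomorphism $\phi:X\to\PP^k$, and some $r_\ell\to\infty$ with $J_k(r_\ell)\to0$.

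\noindent 1. For a prescribed pluripolar $F_\sigma$ set $E$, we have $N(a,r_\ell)/T_k(r_\ell)\to0$ for all $a\in E$. If $E$ is compact, $\phi$ omits $E$.

\noindent 2. For $k\ge2$, we have $N(a,r_\ell)/T_k(r_\ell)\to\infty$ uniformly on a non-pluripolar compact set $K$.
\end{theorem}

By \eqref{eq:fubini} with $v=V_K^*$, part 2 rules out a two-sided form of the Main Theorem.

\begin{proof}
A \emph{block} is a complex manifold $W$, possibly disconnected, with a local biholomorphism $\pi:W\to\PP^k$ and a smooth strictly p.s.h. function $\rho$ such that $\{\rho\le0\}$ is compact. Its \emph{data} are
\[
N(a)=\sum_{\pi(x)=a}\max(-\rho(x),0),\quad T=\int N\,\omega^k,\quad t=\int_{\{\rho<0\}}dd^c\rho\wedge\pi^*\omega^{k-1}.
\]
The function $N$ is bounded, and the data add under disjoint unions. Given blocks $W_\ell$, we first construct $X,\tau,\phi,r_\ell$ so that $N(\cdot,r_\ell)$, $T_k(r_\ell)$, $t_{k-1}(r_\ell)$, divided by a common constant, differ from the data of $W_\ell$ by at most $1$.

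We use the attachment of handles of index one (\cite{El}, \cite[Chapter 8]{CE}). Let $\{\tau\le s\}$ be a compact regular sublevel set of a strictly p.s.h. function in a complex manifold. Attach to it finitely many disjoint smooth arcs, orthogonal to the boundary at their ends, and let $s'<s$. Then near the union there is a smooth strictly p.s.h. function, equal to $\tau$ on $\{\tau\le s'\}$ and larger than $s'$ elsewhere, one of whose sublevel sets is a compact neighborhood of the union which retracts onto it.

Start with $X_1=W_1$ and $\tau=s_1+\rho\geq0$. Suppose that a block $(X_\ell,\phi,\tau-s_\ell)$ has been built. Shrink $X_\ell$ and take $s_\ell<s'<s$, with $s$ a regular value close to $s_\ell$. Join the components of $\{\tau\le s\}$ by arcs lying over immersed paths in $\PP^k$. Thickening the arcs extends $\phi$ as a local biholomorphism. Attaching the handles yields a connected block $(X',\phi,\tau-s_{\ell+1})$, unchanged up to level $s'$. After composing $\tau$ with a convex function which is the identity up to $s'$, we may assume $s_{\ell+1}>s_\ell+1$.

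Let $X_{\ell+1}$ be the disjoint union of $X'$ and $p$ copies of $W_{\ell+1}$. On these copies put $\tau=s_{\ell+1}+\lambda\rho$, with $\lambda>0$ so small that $\tau>s'$. For large $p$, the data of $X_{\ell+1}$ divided by $p\lambda$ are within $1$ of those of $W_{\ell+1}$. The increasing union $X$ of the sets $\{\tau<s_\ell\}$ is connected, and $\tau$ is a strictly p.s.h. exhaustion of it. So $X$ is Stein, and we take $r_\ell=e^{s_\ell}$. It remains to choose the blocks.

1. Write $E$ as an increasing union of compact sets $K_\ell$. On $\PP^k$, $V_{K_\ell}$ is the supremum of the functions $d^{-1}\log\|P\|$ which are $\le0$ on $K_\ell$ \cite{GZ}. Here $P$ is a homogeneous polynomial of degree $d$ and $\|P\|=|P(z)|/\|z\|^d$. As $\capa K_\ell=0$, there is a $P$ with $\max\|P\|=1$ and $\|P\|<e^{-\ell d}$ on $K_\ell$. Take
\[
W_\ell=\{P\ne0\}\setminus K_\ell,\qquad\rho=-d^{-1}\log\|P\|-\ell .
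\]
Then $N=0$ on $K_\ell$, and $t\le1$ since $dd^c\rho=\omega$. Also $T\ge\ell-O(1)$, since normalized $\omega$-p.s.h. functions are bounded in $L^1$. This proves the first claim. If $E$ is compact, take $K_\ell=E$ and draw all the paths in the connected set $\PP^k\setminus E$.

2. Let $K\subset\CC^k$ be the product of $k$ middle-thirds Cantor sets. It is not pluripolar, being a product of non-polar sets. Cover it by $2^{kn}$ balls $B(x_i,\eps)$ with $\eps=\sqrt k\,3^{-n}$. The disjoint union of the balls $B(x_i,3\eps)$, with $\rho=\|x-x_i\|^2/\eps^2-2$, is a block with $N\ge1$ on $K$ and
\[
T+t=O(2^{kn}3^{-(2k-2)n})\longrightarrow0 .
\]
Take $\ell^2$ copies of it, with $n$ so large that their total $T+t$ is at most $1$. Add one copy of $\CC^k$ with $\rho=\frac12\log(1+\|z\|^2)-\ell$. The resulting block has $t\le2$, $T=\ell+O(1)$, and $N\ge\ell^2$ on $K$.
\end{proof}

We do not know which pluripolar sets are exceptional when $X$ is $\CC^k$ itself. For closed limits, however, sharpness can be seen on $\CC^2$.

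\begin{theorem}\label{thm:C2}
There is a non-degenerate holomorphic map from $\CC^2$, with its standard exhaustion, to a projective manifold, such that \eqref{eq:exp} holds with $j=2$ for some $\eps>0$, while no cluster point of $S_{2,r}/c_r$ as $r\to\infty$ is $d$-closed.
\end{theorem}

\begin{proof}
\emph{Step 1. A disk.} We use the classical suspension of a torsion-free cocompact Fuchsian group $\Lambda$. Embed the ruled surface $(\DD\times\PP^1)/\Lambda$ in some $\PP^p$, regarded as a hyperplane of $(\PP^{p+1},\omega'')$. The compact submanifold $(\DD\times\partial\DD)/\Lambda$ is foliated by the images of the disks $\DD\times\{\xi\}$.

The Poisson kernel satisfies $P(\gamma\zeta,\gamma\xi)|\gamma'(\xi)|=P(\zeta,\xi)$ for $\gamma\in\Lambda$. So $-d^c_\zeta\log P$ descends to a smooth $1$-form along the leaves. Its differential along the leaves is the Poincar\'e form $-dd^c\log(1-|\zeta|^2)$, which is comparable to $\omega''$ by compactness. Extend a large multiple of this $1$-form to a smooth real form $\theta$ on $\PP^{p+1}$. The map $F:\DD\to\PP^p$, $F(\zeta)=[\zeta,1]$, then satisfies
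\[
F^*d\theta>F^*\omega''>c\,(1-|\zeta|^2)^{-2}\,i\,d\zeta\wedge d\bar\zeta .
\]
Here and below $c$ denotes various positive constants.

For $n\ge5$ put $a_n=\sqrt n$ and $b_n=1-1/n$. Near $\overline\DD$, approximate a lift of $F(\sqrt{b_n}\,\zeta)$ by a polynomial map $G_n:\CC\to\CC^{p+1}$. After a small perturbation $G_n$ has no zero. If the approximation is close enough, there is $\eta_{n+1}\in(0,\frac12)$ such that $g_n=[G_n]$ satisfies
\begin{equation}\label{eq:gn}
g_n^*d\theta>g_n^*\omega''>c\,(1-b_n|\zeta|^2)^{-2}\,i\,d\zeta\wedge d\bar\zeta\qquad\text{for }|\zeta|^2\le1+\eta_{n+1}.
\end{equation}
Choose an entire map $G(z,\zeta)$ with $G(a_n,\cdot)=G_n$, and an entire function $h(z)$ whose zeros are exactly the $a_n$. Then $g=[G:h]:\CC^2\to\PP^{p+1}$ is holomorphic, and $g(a_n,\cdot)=g_n$.

\emph{Step 2. The map.} Let $Y=\PP^1\times\PP^{p+1}$ and $\omega=\omega'+\omega''$, where $\omega'$ has area $1$. We take $\phi(z,\zeta)=(f(z),g(z,\zeta))$ with $f$ meromorphic, and put $\mu=f^*\omega'$. We may suppose that $\sigma$ is the norm outside the ball of radius $2$.

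Let $\Phi^1_r(z)$, $\Phi^2_r(z)$, $\Phi^3_r(z)$ be the integrals of $dd^c\tau$, $u_rg^*\omega''$, $u_rg^*d\theta$ over the disk $(\{z\}\times\CC)\cap B_r$. They are continuous in $(r,z)$ for $r\ge2$, and vanish for $|z|\ge r$. We have
\begin{gather*}
t_1(r)=\int\Phi^1_r\,d\mu+e_1(r),\qquad T_2(r)=2\int\Phi^2_r\,d\mu+e_2(r),\\
\langle S_r,d(\omega'\wedge\theta)\rangle=\int\Phi^3_r\,d\mu ,
\end{gather*}
where $e_1,e_2$ are locally bounded and independent of $f$.

Set $\eta_5=1/4$, and let $\mathcal R_n$ be the interval of radii $n+\eta_n\le r^2\le n+1+\eta_{n+1}$. For $r\in\mathcal R_n$, the numbers $\Phi^1_r(a_n)$ and $\Phi^2_r(a_n)$ are at least some $\lambda_n>0$, and all the $|\Phi^i_r|$ and $e_i(r)$ are at most some $L_n\ge1$. Choose inductively integers
\[
\nu_n\ge nL_n\lambda_n^{-1}\Big(1+\sum_{i<n}\nu_i\Big).
\]
Then choose disks $\Delta_n\subset\{\,||z|^2-n|<\frac12\}$ centered at $a_n$, on which each $\Phi_r^i$ with $4\le r^2\le n+2$ oscillates by at most $1/\nu_n$. Set
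\[
f(z)=\sum_{n\ge5}\Big(\frac{\eps_n}{z-a_n}\Big)^{\nu_n}.
\]
Adding the $n$-th term to the preceding partial sum raises the mass of the pull-back of $\omega'$ by $\nu_n$. The change outside $\Delta_n$ tends to $0$ in total variation as $\eps_n\to0$. So if the $\eps_n>0$ are successively chosen small enough, the series converges and
\[
\mu\Big(\CC\setminus\bigcup\Delta_n\Big)+\sum_n|\mu(\Delta_n)-\nu_n|\le1 .
\]
Consequently, uniformly for $r\in\mathcal R_n$,
\begin{equation}\label{eq:asym}
\int\Phi^i_r\,d\mu=\nu_n\Phi^i_r(a_n)+\nu_{n+1}\Phi^i_r(a_{n+1})+O(\nu_n\lambda_n/n),
\end{equation}
and $e_1,e_2$ are also $O(\nu_n\lambda_n/n)$. In particular $T_2>0$, so $\phi$ is non-degenerate.

\emph{Step 3. Conclusion.} For $r\in\mathcal R_n$, \eqref{eq:gn} gives $\Phi^3_r\ge\Phi^2_r$ at $a_n$ and at $a_{n+1}$. The intervals $\mathcal R_n$ cover all large radii, so \eqref{eq:asym} yields
\[
\liminf_{r\to\infty}\ \frac1{c_r}\langle S_r,d(\omega'\wedge\theta)\rangle\ge\frac12 .
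\]
Thus no cluster point is closed.

Now let $r^2=n+x$ with $\frac12\le x\le1$. The terms at $a_{n+1}$ vanish, and $\Phi^1_r(a_n)=x/r^2$. Since $u_r(a_n,\zeta)\ge(x-|\zeta|^2)/(2r^2)$, \eqref{eq:gn} and \eqref{eq:asym} give, for large $n$,
\[
\frac1{J_2(r)}\ge c\int_0^x\frac{x-y}{(1-b_ny)^2}\,dy\ge c\Big(\log\frac1{1-b_nx}-1\Big).
\]
Take $\eps=1/c$. These radii contribute at least a constant times $(\log n)/n$ to the integral in \eqref{eq:exp}. That integral therefore grows at least like $(\log r)^2$, and \eqref{eq:exp} holds for this $\eps$.
\end{proof}

\end{document}
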